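\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}
\usepackage{hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ren}{\re^n}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cp}{cap}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Impermeable Flows Adhere to Purely Unrectifiable Walls}
\author{Claude}
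\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask when the roughness of a fixed wall forces a velocity field that does not cross the wall to vanish on it. Let $\Omega\subseteq\ren$ be any measurable set, and let $u\in W^{s,p}(\Omega;\ren)$, with $sp>1$, have no flux through the boundary. We show that the trace of $u$, weighted by suitable measures on the essential boundary, is a superposition of tangent fields of rectifiable curves. Consequently, if the essential boundary meets every rectifiable curve in a set of zero length, then $u$ satisfies the no-slip condition. More precisely, its extension by zero belongs to $W^{s,p}(\ren)$, with a bound that does not depend on $\Omega$. For viscous flows in extension domains, this gives an exact form of Richardson's principle that roughness turns perfect slip into adherence. For planar quasidisks, we determine all possible slip speeds, and we give a necessary and sufficient condition for adherence in terms of Jones' $\beta$-numbers.\\[5pt]
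{\it MSC2020}: 46E35, 28A75, 76D03
\end{abstract}

\section{Introduction}
\subsection{Overview}

Let $u$ be the velocity of a viscous fluid that fills a domain $\Omega\subseteq\ren$, with $n\ge2$. Since the fluid cannot cross the wall, the normal component of $u$ vanishes there. The no-slip condition requires the tangential component to vanish too. Richardson~\cite{Ric} argued that the second condition is a consequence of the first when the wall is rough. A field with square-integrable gradient cannot turn quickly enough to follow fine asperities, so it has to come to rest.

This principle is now called the rugosity effect. It was proved for periodic asperities by Casado-D\'{\i}az, Fern\'andez-Cara, and Simon~\cite{CFS}, and for non-periodic Lipschitz ones by Bucur, Feireisl, Ne\v{c}asov\'a, and Wolf~\cite{BFNW}. Ribbed walls are treated in~\cite{BFN08}, general friction laws in~\cite{BFN10}, and quantitative versions in~\cite{BB,DG}. These results are asymptotic. The asperities shrink, and adherence appears on a limiting wall that is smooth or Lipschitz.

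Less is known about a fixed wall. The regularity theory for slip problems requires Lipschitz boundaries with some additional fractional smoothness~\cite{ANS,BS}. In the opposite direction, Filonov~\cite{Fil} constructed a $C^1$ domain in which every $W^{1,2}$ field that is tangent to the boundary vanishes on it. Costabel~\cite{Cos} produced a planar $C^1$ domain with the same property for every space $W^{s,p}$ with $sp>1$. Both examples come from specially designed lacunary series, and both proofs use the normal vector. They leave open two basic questions. Does impermeability imply adherence on every wall that is rough in the sense of geometric measure theory? Which walls allow slip?

We answer the first question affirmatively in every dimension, and we answer the second for planar quasidisks. The main points are the following.
\begin{itemize}
\item {\bf The set $\Omega$ need only be measurable.} The adherence theorem uses no corkscrew, connectedness, or Ahlfors-regularity condition. Its roughness hypothesis is qualitative, but the constant in the resulting estimate depends only on $n$, $s$, and $p$.

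\item {\bf The field need not have a gradient.} We work in the whole range $sp>1$ in which traces exist on a flat wall. Only differences of values of $u$ inside $\Omega$ are used.

\item {\bf Slip produces streamlines on the wall.} Blow-up arguments do not show this, because a purely unrectifiable wall can be asymptotically flat at every point. The flow of DiPerna and Lions~\cite{DL} does not show it either, because that flow is defined only almost everywhere and the wall is a null set. Instead, we build a measure $\nu$ on the wall with a Markov chain that follows the interface through finer and finer scales. Impermeability makes each step of the chain almost commute with transport by $u$. It follows that the trace of $u$ times $\nu$ is the singular part of a divergence-free measure, and such a measure decomposes into curves.
\end{itemize}

Several ingredients come from earlier work. Traces are obtained by telescoping local means, as in~\cite{JW} and, for functions without differentiability on irregular domains, in~\cite{Fos}. Distributing mass from scale to scale is a classical way to construct measures; see~\cite{VK}. The estimate for one step of the chain is a commutator estimate of the kind found in~\cite{CET,DL}. The decomposition into curves is due to Smirnov~\cite{Smi}, and its use for detecting curves in a singular measure follows Alberti and Marchese~\cite{AM}. For compactly supported functions on domains, fractional Hardy inequalities related to Lemma~\ref{L:Hardy} are proved in~\cite{Dyd,LS}.

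\subsection{Definitions}

Throughout, $\Omega\subseteq\ren$ is Lebesgue measurable, $B(x,r)$ is an open ball, and $|E|$ is the Lebesgue measure of $E$. If $v$ is defined on $\Omega$, then $\ov{v}$ is its extension by zero. For $0<s<1<p<\infty$ and measurable $E$, put
\[
    [v]_{s,p,E}^p:=\int_E\int_E\frac{|v(x)-v(y)|^p}{|x-y|^{n+sp}}\dd y\dd x,
    \qquad
    W^{s,p}(E):=\{v\in L^p(E):[v]_{s,p,E}<\infty\}.
\]

\begin{definition}
The \emph{wall} is the essential boundary of $\Omega$:
\[
    \Gamma:=\Big\{x\in\ren:\ \limsup_{r\to0^+}\frac{|B(x,r)\cap\Omega|}{r^n}>0
    \ \text{ and }\ \limsup_{r\to0^+}\frac{|B(x,r)\setminus\Omega|}{r^n}>0\Big\}.
\]
A function $v$ on $\Omega$ has the \emph{trace} $Tv(x)$ at $x\in\Gamma$ if
\[
    \lim_{r\to0^+}\fint_{\Omega\cap B(x,r)}|v(y)-Tv(x)|\dd y=0.
\]
\end{definition}
The wall is a Borel subset of $\partial\Omega$, and $|\Gamma|=0$ by the Lebesgue density theorem.

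\begin{definition}
A field $u:\Omega\to\ren$, with $\ov{u}$ locally integrable, is \emph{impermeable} if the distribution $\dv\ov{u}$ belongs to $L^q(\ren)$, for some $1<q<\infty$.
\end{definition}
For a $W^{1,p}$ field on a bounded Lipschitz domain, this says exactly that the normal component of the trace vanishes.

Cubes are open, with sides parallel to the axes, and $\ell(Q)$ is the side length of $Q$. Put $\theta:=2^{-n-1}$.
\begin{definition}
A cube $Q$ is \emph{balanced} if $\theta|Q|\le|\Omega\cap Q|\le(1-\theta)|Q|$.
\end{definition}

Two more quantities are needed when $\Omega\subseteq\re^2$ is a bounded domain. With $d(x):=\dist(x,\partial\Omega)$, define
\[
    \kappa(x):=\frac{1}{d(x)^2}\inf_{L}\ \sup_{y\in\partial\Omega\cap B(x,10d(x))}\dist(y,L),
    \qquad x\in\Omega,
\]
where $L$ ranges over all lines. Up to normalization, $\kappa d$ is Jones' $\beta$-number~\cite{Jon90}. For a disk $B$ and a measurable set $A\subseteq B$, put
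\[
    \cp_p(A,2B):=\inf\Big\{\int_{2B}|\nabla v|^p\dd x:\ v\in W^{1,p}_0(2B),\ v\ge1\text{ a.e. on }A\Big\}.
\]

\subsection{Assumptions}

The first two assumptions concern the field, and the third concerns the wall.
\begin{itemize}
\item[(H1)] \textbf{Regularity}: $u\in W^{s,p}(\Omega;\ren)$, where $1<p<\infty$ and $1/p<s<1$.
\item[(H2)] \textbf{Impermeability}: $u$ is impermeable.
\item[(H3)] \textbf{Roughness in the Direction $\xi\in\ren$}: There is a Borel set $\Sigma$, either empty or of Hausdorff dimension less than $n-1$, such that every Lipschitz curve $\gamma:[0,1]\to\ren$ satisfies
\[
    \xi\cdot\gamma'(t)=0,\quad\text{for a.e. }t\in\gamma^{-1}(\Gamma\setminus\Sigma).
\]
\end{itemize}
We call a set \emph{purely unrectifiable} if it meets every Lipschitz curve in an $\mathcal{H}^1$-null set. By the area formula, a purely unrectifiable wall satisfies (H3) for every $\xi$. The set $\Sigma$ allows, for instance, countably many edges on a wall in $\re^3$.

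\begin{example}\label{E:Walls}
\begin{enumerate}[(a)]
\item A set that is bi-Lipschitz equivalent to a snowflaked metric space is purely unrectifiable. This applies to the Koch curve and to the surfaces in $\re^3$ constructed by David and Toro~\cite{DT}.
\item If $D\subseteq\re^2$ has a purely unrectifiable boundary, then the ribbed domain $D\times\re$ satisfies (H3) for every $\xi$ orthogonal to the ribs.
\item It is not enough for the wall to contain no rectifiable arc. There is a Jordan domain whose boundary contains no such arc, together with an impermeable $W^{1,2}$ field that slips along it.
\end{enumerate}
These claims are verified in Section~\ref{S:Appendix}.
\end{example}

\subsection{Main Results}

We first provide measures on an arbitrary wall with respect to which traces exist.

\begin{theorem}\label{T:Trace}
For each balanced cube $Q$, with $\ell:=\ell(Q)$, there is a Borel probability measure $\nu_Q$, concentrated on $\Gamma\cap Q$, with the following properties.
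\begin{enumerate}[(a)]
\item For $0<\vep<1$, $x\in\ren$, and $0<r\le\ell$, we have $\nu_Q(B(x,r))\le C(n,\vep)(r/\ell)^{n-1-\vep}$.
\item Let $1<p<\infty$, $1/p<s<1$, and $v\in W^{s,p}(\Omega\cap Q)$. Then $Tv$ exists $\nu_Q$-a.e. and belongs to $L^1(\nu_Q)$. Moreover,
\begin{equation}\label{E:Poincare}
    \|v\|_{L^p(\Omega\cap Q)}\le C(n,s,p)\,\ell^s[v]_{s,p,\Omega\cap Q}+\ell^{n/p}\int|Tv|\dd\nu_Q.
\end{equation}
\end{enumerate}
\end{theorem}

The measure $\nu_Q$ depends only on $\Omega$ and $Q$. The next theorem shows that it nevertheless decomposes along every impermeable field, wherever that field slips.

\begin{theorem}\label{T:Stream}
Assume (H1) and (H2), and let $Q$ be balanced. There is a finite Borel measure $\Pi$ on the unit speed Lipschitz curves $\gamma:[0,1]\to\ren$ such that
\begin{equation}\label{E:Stream}
    \int_A Tu\dd\nu_Q=\int\!\!\int_{\gamma^{-1}(A)}\gamma'(t)\dd t\dd\Pi(\gamma),
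    \quad\text{for all Borel sets }A\subseteq\Gamma.
\end{equation}
Moreover, for $\Pi$-a.e. $\gamma$ and a.e. $t\in\gamma^{-1}(\Gamma)$, the trace $Tu(\gamma(t))$ exists and is a positive multiple of $\gamma'(t)$.
\end{theorem}

Our principal result follows from these two theorems.

\begin{theorem}\label{T:Adhere}
Assume (H1), (H2), and (H3). Then $\xi\cdot\ov{u}\in W^{s,p}(\ren)$, and
\[
    [\xi\cdot\ov{u}]_{s,p,\ren}\le C(n,s,p)\,[\xi\cdot u]_{s,p,\Omega}.
\]
In particular, if $\Gamma$ is purely unrectifiable, then $\ov{u}\in W^{s,p}(\ren;\ren)$ for every $u$ that satisfies (H1) and (H2).
\end{theorem}

\begin{corollary}\label{C:Sobolev}
Let $1<p<\infty$, and assume (H3) for every $\xi$.
\begin{enumerate}[(a)]
\item If $u\in W^{1,p}(\ren;\ren)$ and $u|_\Omega$ is impermeable, then $\one_\Omega u\in W^{1,p}(\ren;\ren)$.
\item Suppose that $\Omega$ is a $W^{1,p}$-extension domain and that $\ren\setminus\Omega$ has positive upper density at each point of $\partial\Omega$. Then a field in $W^{1,p}(\Omega;\ren)$ is impermeable if and only if it belongs to $W^{1,p}_0(\Omega;\ren)$.
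\item Let $\Omega_j$ be measurable sets with $\one_{\Omega_j}\to\one_\Omega$ in $L^1_{\mathrm{loc}}$. Suppose that $u_j\rightharpoonup u$ in $W^{1,p}(\ren;\ren)$ and that $\dv(\one_{\Omega_j}u_j)=\one_{\Omega_j}\dv u_j$. Then $\one_\Omega u\in W^{1,p}(\ren;\ren)$.
\end{enumerate}
\end{corollary}

The examples of Filonov and Costabel show that (H3) is not necessary for adherence. In the plane, we can give an exact condition.

\begin{theorem}\label{T:Plane}
Let $\Omega\subseteq\re^2$ be a bounded quasidisk, and let $1<p<\infty$.
\begin{enumerate}[(a)]
\item Let $g\in W^{1,p}(\Omega)$ be nonnegative. There is an impermeable $u\in W^{1,p}(\Omega;\re^2)$ with $|u|-g\in W^{1,p}_0(\Omega)$ if and only if $g\kappa\in L^p(\Omega)$.
\item There is $\vep_0=\vep_0(\Omega,p)>0$ such that the following are equivalent.
\begin{enumerate}[(i)]
\item Every impermeable field in $W^{1,p}(\Omega;\re^2)$ belongs to $W^{1,p}_0(\Omega;\re^2)$.
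\item For every disk $B$ centered on $\partial\Omega$ with radius $r\le\diam\Omega$, and every measurable $A\subseteq B$ with $\cp_p(A,2B)<\vep_0r^{2-p}$,
\[
    \int_{(\Omega\cap B)\setminus A}\kappa^p\dd x=\infty.
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item The weak Stokes and Navier--Stokes problems with perfect slip are posed on the solenoidal impermeable fields in $W^{1,2}$. Under the assumptions of Corollary~\ref{C:Sobolev}(b), they coincide with the no-slip problems. In part (c) of the corollary, the approximating walls are arbitrary and may be smooth.
\item With $g\equiv1$ and $p=2$, Theorem~\ref{T:Plane}(a) says that slip at unit speed is possible exactly when $\kappa\in L^2(\Omega)$. This is an integral form of the $\beta$-number condition by which Bishop~\cite{Bis} characterized Weil--Petersson curves.
\item We do not obtain a necessary and sufficient condition for $n\ge3$, and we do not treat the endpoint $sp=1$. If $\Omega$ is not an extension domain, then Theorem~\ref{T:Adhere} applies to a $W^{1,p}$ field only after (H1) has been checked.
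\end{enumerate}
\end{remark}

\subsection{Organization of Paper}

Section~\ref{S:Support} constructs the Markov chain and estimates local means along it. Theorem~\ref{T:Trace} is proved in Section~\ref{S:Exists}. The central step of the paper is Lemma~\ref{L:Solenoid} in Section~\ref{S:Props}, from which we deduce Theorems~\ref{T:Stream} and~\ref{T:Adhere} and Corollary~\ref{C:Sobolev}. Section~\ref{S:Plane} contains the proof of Theorem~\ref{T:Plane} and can be read independently. The examples are treated in Section~\ref{S:Appendix}.

\section{Supporting Results}\label{S:Support}

We will use the following form of Smirnov's theorem.

\begin{theorem}[{\cite[Theorem A]{Smi}}]\label{T:Smirnov}
Let $N$ be a finite $\ren$-valued Borel measure on $\ren$ with $\dv N=0$. There is a finite Borel measure $\Pi$ on the unit speed Lipschitz curves $\gamma:[0,1]\to\ren$ such that, for all Borel sets $A$,
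\[
    N(A)=\int\!\!\int_{\gamma^{-1}(A)}\gamma'(t)\dd t\dd\Pi(\gamma)
    \quad\text{and}\quad
    |N|(A)=\int|\gamma^{-1}(A)|\dd\Pi(\gamma).
\]
\end{theorem}

Theorems~\ref{T:Trace} and~\ref{T:Stream} are invariant under translations and dilations. Until their proofs are complete, we therefore assume that $Q=(0,1)^n$ is balanced. The letter $c$ denotes a constant that depends only on $n$ and may increase from line to line.

Fix a radial $\varphi\in C_c^\infty(B(0,1))$ that is nonnegative, is positive on $\ov{B(0,1/2)}$, and has integral one. For $k\ge2$, put
\[
    r_k:=2^{-k^2},\qquad
    \varphi_k(x):=r_k^{-n}\varphi(x/r_k),\qquad
    \psi_k(x):=2^{-n}\varphi_k(x/2),\qquad
    \chi_k:=\varphi_k*\one_\Omega.
\]
Then $0\le\chi_k\le1$ and $|\nabla\chi_k|\le c/r_k$. With these scales, factors of size $k^{ck}$ are harmless:
\begin{equation}\label{E:Scales}
    \frac{r_k}{r_{k+1}}=2^{2k+1}\le k^{3k}
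    \qquad\text{and}\qquad
    \sum_{k\ge2}k^{ck}r_k^{\vep}<\infty,\quad\text{for all }\vep>0.
\end{equation}
Set $\tau:=\theta/6$, $\tau_k:=\tau(1+1/k)$, and $\sigma_k:=\frac12(\tau_k-\tau_{k+1})$, so that $1/\sigma_k\le ck^2$. The wall at scale $r_k$ is represented by the closed set
\[
    K_k:=\{x\in\ren:\tau_k\le\chi_k(x)\le1-\tau_k\}.
\]
Since $\varphi$ is bounded,
\begin{equation}\label{E:Density}
    \min\{|B(x,r_k)\cap\Omega|,\ |B(x,r_k)\setminus\Omega|\}\ge r_k^n/c,
    \quad\text{for all }x\in K_k.
\end{equation}
Choose a smooth $\zeta_{k+1}:\re\to[0,1]$ that is supported in $[\tau_{k+1},1-\tau_{k+1}]$, equals one on $[\tau_k-\sigma_k,1-\tau_k+\sigma_k]$, and satisfies $|\zeta_{k+1}'|\le2/\sigma_k$. Define
\[
    \rho_{k+1}:=\zeta_{k+1}\circ\chi_{k+1}
    \quad\text{and}\quad
    a_k:=\psi_k*\rho_{k+1}.
\]
Thus $\supp\rho_{k+1}\subseteq K_{k+1}$. The first lemma shows that each point of $K_k$ is close to a part of $K_{k+1}$ whose volume is almost that of a thickened hypersurface, or larger.

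\begin{lemma}\label{L:Thick}
There is an integer $m=m(n)\ge2$ with the following properties.
\begin{enumerate}[(a)]
\item If $k\ge m$ and $x\in K_k$, then $a_k(x)\ge r_{k+1}/(ck^2r_k)$.
\item There is a point $x_0$ with $B(x_0,11r_m)\subseteq Q$ and $B(x_0,r_m/c)\subseteq K_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part (a), put $B:=B(x,r_k)$, $h:=\chi_{k+1}$, and $b:=\tau_k-\sigma_k\in(0,\frac14)$. If $m$ is large, then
\[
    |\varphi_k*h(x)-\chi_k(x)|=|\varphi_{k+1}*\chi_k(x)-\chi_k(x)|\le c\,r_{k+1}/r_k\le\sigma_k/2.
\]
Hence $b+\sigma_k/2\le\varphi_k*h(x)\le1-b-\sigma_k/2$. Divide $B$ into
\[
    B^-:=B\cap\{h<b\},\qquad B^+:=B\cap\{h>1-b\},\qquad B^0:=B\setminus(B^-\cup B^+).
\]
Because $0\le h\le1$ and $\varphi_k\le c/|B|$, we have $\varphi_k*h(x)\le b+c|B^0\cup B^+|/|B|$. The same reasoning applies to $1-h$. Therefore
\[
    |B^0|+\min\{|B^-|,|B^+|\}\ge\sigma_k|B|/c.
\]
Let $\tilde h:=\min\{\max\{h,b\},1-b\}$, and let $\tilde h_B$ be its mean over $B$. Poincar\'e's inequality gives
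\[
    (1-2b)\min\{|B^-|,|B^+|\}\le\int_B|\tilde h-\tilde h_B|\dd y
    \le cr_k\int_{B^0}|\nabla h|\dd y\le c\frac{r_k}{r_{k+1}}|B^0|.
\]
Together, the last two displays yield $|B^0|\ge\sigma_kr_{k+1}|B|/(cr_k)$. For $y\in B^0$, we have $\rho_{k+1}(y)=1$ and $\psi_k(x-y)\ge1/(c|B|)$. This proves (a).

For part (b), let $Q':=[11r_m,1-11r_m]^n$. The function $\varphi_m*\one_{Q'}$ takes values in $[0,1]$ and agrees with $\one_Q$ outside a set of measure at most $cr_m$. So, for large $m$, the mean of $\chi_m$ over $Q'$ differs from $|\Omega\cap Q|$ by at most $cr_m\le\theta/2$. This mean is attained at some $x_0\in Q'$, and then $3\tau\le\chi_m(x_0)\le1-3\tau$. The claim follows from $\tau_m\le2\tau$ and $|\nabla\chi_m|\le c/r_m$.
\end{proof}

By part (b), there is a smooth probability density $\nu_m\le c$ supported in $K_m\cap B(x_0,r_m)$. For $k\ge m$ and $x\in K_k$, define
\[
    P_k(x,y):=\frac{\psi_k(x-y)\rho_{k+1}(y)}{a_k(x)}
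    \quad\text{and}\quad
    \nu_{k+1}(y):=\int\nu_k(x)P_k(x,y)\dd x.
\]
Each $P_k(x,\cdot)$ is a probability density supported in $K_{k+1}\cap B(x,2r_k)$. Note that $\sum_{j\ge k}2r_j\le3r_k$. By induction, $\nu_k$ is a smooth probability density supported in $K_k\cap B(x_0,4r_m)$. In particular,
\begin{equation}\label{E:Inside}
    B(x,7r_k)\subseteq Q,\quad\text{for all }x\in\supp\nu_k.
\end{equation}
Lemma~\ref{L:Thick}(a) gives $\|\nu_{k+1}\|_\infty\le ck^2(r_k/r_{k+1})\|\nu_k\|_\infty$. The ratios of the scales telescope, so
\begin{equation}\label{E:Sup}
    \|\nu_k\|_\infty\le k^{ck}r_k^{-1}.
\end{equation}
By Jensen's inequality, it follows that
\begin{equation}\label{E:Jensen}
    \int|f|\nu_k\dd x\le k^{ck}r_k^{-1/q}\|f\|_{L^q(\supp\nu_k)},\quad\text{for all }1\le q<\infty.
\end{equation}

Now let $v\in W^{s,p}(\Omega\cap Q)$ be scalar or vector valued, and extend it by zero. On the open set $\{\chi_k>0\}$, define the smooth local mean
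\[
    v_k:=\frac{\varphi_k*(\one_\Omega v)}{\chi_k}.
\]
For $x\in\supp\nu_k$, define the local oscillation
\[
    \omega_k(x):=r_k^{-2n}\int_{\Omega\cap B(x,7r_k)}\int_{\Omega\cap B(x,7r_k)}|v(z)-v(z')|\dd z'\dd z.
\]

\begin{lemma}\label{L:Means}
Let $k\ge m$. Then
\begin{equation}\label{E:OscMean}
    \int\omega_k\nu_k\dd x\le k^{ck}r_k^{s-1/p}[v]_{s,p,\Omega\cap Q}.
\end{equation}
Moreover, if $x\in\supp\nu_k$ and $y\in K_{k+1}\cap B(x,2r_k)$, then
\begin{equation}\label{E:OscPoint}
    |v_k(x)-v_{k+1}(y)|+r_k|\nabla v_{k+1}(y)|\le k^{ck}\omega_k(x).
\end{equation}
\end{lemma}
\begin{proof}
Points of $B(x,7r_k)$ are at distance less than $14r_k$ from each other. H\"older's inequality, Fubini's theorem, and~\eqref{E:Inside} therefore give
\[
    \|\omega_k\|_{L^p(\supp\nu_k)}\le cr_k^s[v]_{s,p,\Omega\cap Q}.
\]
Thus~\eqref{E:OscMean} follows from~\eqref{E:Jensen}. For~\eqref{E:OscPoint}, we use the identities
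\begin{align*}
    v_k(x)-v_{k+1}(y)&=\int_\Omega\int_\Omega\big(v(z)-v(z')\big)
        \frac{\varphi_k(x-z)\varphi_{k+1}(y-z')}{\chi_k(x)\chi_{k+1}(y)}\dd z'\dd z,\\
    \partial_iv_{k+1}(y)&=\int_\Omega\int_\Omega\big(v(z)-v(z')\big)
        \frac{\partial_i\varphi_{k+1}(y-z)\varphi_{k+1}(y-z')}{\chi_{k+1}(y)^2}\dd z'\dd z.
\end{align*}
The denominators are at least $\tau^2$, and only points $z,z'\in B(x,3r_k)$ contribute. By~\eqref{E:Scales}, the numerators are bounded by $k^{ck}r_k^{-2n}$ and $k^{ck}r_k^{-2n-1}$, respectively.
\end{proof}

\section{Existence of the Measure and the Trace}\label{S:Exists}

Let $(X_k)_{k\ge m}$ be the Markov chain with initial density $\nu_m$ and transition densities $P_k$. Then $X_k$ has density $\nu_k$, and $|X_{k+1}-X_k|<2r_k$ almost surely. Hence the chain converges to a random point $X$, with
\begin{equation}\label{E:Limit}
    |X-X_k|\le3r_k.
\end{equation}
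We define $\nu_Q$ to be the law of $X$.

\begin{proof}[Proof of Theorem~\ref{T:Trace}]
Almost surely, $X_k\in\supp\nu_k\subseteq K_k$ and $B(X_k,r_k)\subseteq B(X,4r_k)$, for all $k$. Thus~\eqref{E:Density} and~\eqref{E:Inside} show that $X\in\Gamma\cap Q$. If $r_{k+1}\le r\le r_k$ and $k\ge m$, then~\eqref{E:Limit}, \eqref{E:Sup}, and~\eqref{E:Scales} give
\[
    \nu_Q(B(x,r))\le\int_{B(x,4r_k)}\nu_k\dd y\le k^{ck}r_k^{n-1}\le C(n,\vep)r^{n-1-\vep}.
\]
For $r_m<r\le1$, the bound follows from $\nu_Q(\ren)=1$. This proves (a).

We turn to (b). If $4r_{k+1}\le r\le4r_k$, then
\[
    B(X_{k+1},r_{k+1})\subseteq B(X,r)\subseteq B(X_k,7r_k).
\]
By~\eqref{E:Density}, we have $|\Omega\cap B(X,r)|\ge r_{k+1}^n/c$. Together with the definition of $v_k$ and~\eqref{E:OscPoint}, this yields
\begin{equation}\label{E:Telescope}
    \fint_{\Omega\cap B(X,r)}|v-v_k(X_k)|\dd y+|v_{k+1}(X_{k+1})-v_k(X_k)|
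    \le Y_k:=k^{ck}\omega_k(X_k).
\end{equation}
Since $s>1/p$, estimates~\eqref{E:OscMean} and~\eqref{E:Scales} imply
\[
    \EE\sum_{k\ge m}Y_k\le C(n,s,p)[v]_{s,p,\Omega\cap Q}.
\]
Therefore $v_k(X_k)$ converges almost surely and in $L^1$, and $Y_k\to0$ almost surely. The first term in~\eqref{E:Telescope} identifies the limit:
\begin{equation}\label{E:TraceLimit}
    v_k(X_k)\to Tv(X),\quad\text{almost surely and in }L^1.
\end{equation}
In particular, $Tv\in L^1(\nu_Q)$ and
\[
    \EE|v_m(X_m)|\le\int|Tv|\dd\nu_Q+C(n,s,p)[v]_{s,p,\Omega\cap Q}.
\]
Finally, $v_m(X_m)$ is an average of $v$ over $\Omega\cap Q$ with a density bounded by $c$. Jensen's inequality gives $\|v-v_m(X_m)\|_{L^p(\Omega\cap Q)}\le c[v]_{s,p,\Omega\cap Q}$. We obtain~\eqref{E:Poincare} by using the triangle inequality and taking expectations.
\end{proof}

\section{Properties of the Trace of an Impermeable Field}\label{S:Props}

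Impermeability has not been used so far. It enters through the next lemma.

\begin{lemma}\label{L:Solenoid}
Assume (H1) and (H2). There is $Z\in L^1(\ren;\ren)$ such that the measure $N:=Tu\,\nu_Q+Z\dd x$ is divergence-free.
\end{lemma}
\begin{proof}
Let $F:=\dv\ov{u}\in L^q(\ren)$, with $q>1$. Put $u_k:=(\varphi_k*\ov{u})/\chi_k$. By~\eqref{E:Inside}, this agrees with the local mean of $u|_{\Omega\cap Q}$ near every point at which it is used below. Let $\omega_k$ be the corresponding oscillation, and put
\[
    f_k(x):=\fint_{B(x,7r_k)}|F|\dd y,
\]
so that $\|f_k\|_{L^q}\le\|F\|_{L^q}$.

\emph{Step 1: One transition almost commutes with transport.}
Mollifying $\dv\ov{u}=F$ gives $\dv(\chi_{k+1}u_{k+1})=\varphi_{k+1}*F$ on $\{\chi_{k+1}>0\}$. We solve this for $u_{k+1}\cdot\nabla\chi_{k+1}$ and use the chain rule to get
\begin{equation}\label{E:Renorm}
    \dv(\rho_{k+1}u_{k+1})
    =\rho_{k+1}\dv u_{k+1}
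    +\zeta_{k+1}'(\chi_{k+1})\big(\varphi_{k+1}*F-\chi_{k+1}\dv u_{k+1}\big).
\end{equation}
Put $A_k(x,y):=\psi_k(x-y)\rho_{k+1}(y)$. For $x\in\supp\nu_k$, define
\begin{align*}
    R_k(x,y)&:=u_k(x)\cdot\nabla_xA_k(x,y)+\dv_y\big(A_k(x,y)u_{k+1}(y)\big)\\
    &\phantom{:}=\rho_{k+1}(y)\big(u_k(x)-u_{k+1}(y)\big)\cdot\nabla\psi_k(x-y)
        +\psi_k(x-y)\dv(\rho_{k+1}u_{k+1})(y).
\end{align*}
This vanishes unless $y\in K_{k+1}\cap B(x,2r_k)$. For such $y$, we have $|\varphi_{k+1}*F(y)|\le k^{ck}f_k(x)$. Hence~\eqref{E:OscPoint} and~\eqref{E:Renorm} give
\[
    \int|R_k(x,y)|\dd y\le k^{ck}\big(r_k^{-1}\omega_k(x)+f_k(x)\big).
\]
Lemma~\ref{L:Thick}(a) and~\eqref{E:Scales} show that $1/a_k\le k^{ck}$ on $\supp\nu_k$. Put
\[
    \delta:=\min\{s-1/p,\ 1-1/q\}\in(0,1)
    \quad\text{and}\quad
    M:=[u]_{s,p,\Omega\cap Q}+\|F\|_{L^q}.
\]
Using~\eqref{E:OscMean} and~\eqref{E:Jensen}, we conclude that
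\begin{equation}\label{E:Commutator}
    \iint\frac{\nu_k(x)}{a_k(x)}|R_k(x,y)|\dd y\dd x\le k^{ck}r_k^{\delta-1}M.
\end{equation}

\emph{Step 2: The errors add from scale to scale.}
Let $\pi_k(x,y):=\nu_k(x)P_k(x,y)$ be the joint density of $(X_k,X_{k+1})$. It is smooth and has compact support in $K_k\times K_{k+1}$. Define
\[
    e_k:=\dv(\nu_ku_k)
    \quad\text{and}\quad
    D_k:=\dv_x\big(\pi_k(x,y)u_k(x)\big)+\dv_y\big(\pi_k(x,y)u_{k+1}(y)\big).
\]
The marginals of $D_k$ are
\begin{equation}\label{E:Marginals}
    \int D_k(x,y)\dd y=e_k(x)
    \quad\text{and}\quad
    \int D_k(x,y)\dd x=e_{k+1}(y).
\end{equation}
We have $\pi_k=\nu_kA_k/a_k$ and $u_k\cdot\nabla a_k=\int R_k(\cdot,y)\dd y$. The product rule therefore yields
\[
    D_k(x,y)=e_k(x)P_k(x,y)
    +\frac{\nu_k(x)}{a_k(x)}\Big(R_k(x,y)-P_k(x,y)\int R_k(x,y')\dd y'\Big).
\]
Since $P_k(x,\cdot)$ is a probability density, \eqref{E:Marginals} and~\eqref{E:Commutator} imply
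\[
    \|e_{k+1}\|_{L^1}\le\|D_k\|_{L^1}\le\|e_k\|_{L^1}+2k^{ck}r_k^{\delta-1}M.
\]
The last term increases with $k$. Iterating and enlarging $c$, we find
\[
    \|D_k\|_{L^1}\le\|e_m\|_{L^1}+k^{ck}r_k^{\delta-1}M.
\]
The function $e_m$ is smooth and compactly supported. Thus~\eqref{E:Scales} gives
\begin{equation}\label{E:Summable}
    \sum_{k\ge m}r_k\|D_k\|_{L^1}<\infty.
\end{equation}

\emph{Step 3: Passing to the limit.}
Define
\[
    Z_k(z):=\int_0^1\!\!\int_{\ren}h\,D_k\big(z-th,\,z+(1-t)h\big)\dd h\dd t.
\]
As $D_k$ vanishes for $|x-y|\ge2r_k$, we have $\|Z_k\|_{L^1}\le2r_k\|D_k\|_{L^1}$. For $\phi\in C_c^\infty(\ren)$, a change of variables and~\eqref{E:Marginals} give
\[
    \int\nabla\phi\cdot Z_k\dd z
    =\iint\big(\phi(y)-\phi(x)\big)D_k(x,y)\dd y\dd x
    =\int\nabla\phi\cdot(\nu_ku_k-\nu_{k+1}u_{k+1})\dd z.
\]
By~\eqref{E:Limit} and~\eqref{E:TraceLimit},
\[
    \int\nabla\phi\cdot\nu_ku_k\dd z=\EE\big[\nabla\phi(X_k)\cdot u_k(X_k)\big]
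    \to\int\nabla\phi\cdot Tu\dd\nu_Q.
\]
Summing over $k$ shows that $Z:=\sum_{k\ge m}Z_k-\nu_mu_m$ has the required property. The series converges in $L^1$ by~\eqref{E:Summable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Stream}]
Apply Theorem~\ref{T:Smirnov} to the measure $N$ from Lemma~\ref{L:Solenoid}. Since $|\Gamma|=0$, the restriction of $N$ to $\Gamma$ is $Tu\,\nu_Q$. This gives~\eqref{E:Stream}. Let $w:=Tu/|Tu|$ at the points of $\Gamma$ where $Tu$ exists and is nonzero, and let $w:=0$ elsewhere. Then
\[
    \int\!\!\int_{\gamma^{-1}(\Gamma)}\big(1-w(\gamma(t))\cdot\gamma'(t)\big)\dd t\dd\Pi(\gamma)
    =|N|(\Gamma)-\int_\Gamma w\cdot\mathrm{d}N=0.
\]
The integrand is nonnegative, so $w(\gamma(t))=\gamma'(t)$ almost everywhere on $\gamma^{-1}(\Gamma)$, for $\Pi$-a.e. $\gamma$.
\end{proof}

We now drop the normalization of $Q$. The next lemma converts inequalities on balanced cubes into a bound for the extension by zero.

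\begin{lemma}\label{L:Hardy}
Let $0<s'<s<1<p<\infty$, $C_0\ge1$, and $v\in W^{s,p}(\Omega)$. Suppose that
\begin{equation}\label{E:Balanced}
    \int_{\Omega\cap P}|v|^p\dd x\le C_0\,\ell(P)^{s'p}[v]^p_{s',p,\Omega\cap P},
    \quad\text{for every balanced cube }P.
\end{equation}
Then $[\ov{v}]^p_{s,p,\ren}\le C(n,s,s',p)\,C_0\,[v]^p_{s,p,\Omega}$.
\end{lemma}
\begin{proof}
We first claim that every cube $Q$ satisfies
\begin{equation}\label{E:AllCubes}
    \frac{|Q\setminus\Omega|}{|Q|}\int_{\Omega\cap Q}|v|^p\dd x
    \le CC_0\,\ell(Q)^{s'p}[v]^p_{s',p,\Omega\cap Q}.
\end{equation}
Let $U$ be the union of the maximal balanced dyadic subcubes of $Q$, where $Q$ itself is allowed. These cubes are disjoint, so~\eqref{E:Balanced} gives
\begin{equation}\label{E:OnU}
    \int_{\Omega\cap U}|v|^p\dd x\le C_0\,\ell(Q)^{s'p}[v]^p_{s',p,\Omega\cap Q}.
\end{equation}
Let $S$ be whichever of $\Omega\cap Q$ and $Q\setminus\Omega$ has the smaller measure. For a.e. $x\in S$, there is a largest dyadic subcube containing $x$ in which $S$ has density greater than $\frac12$. It is a proper subcube of $Q$. The density of $S$ in its parent lies in $(\theta,\frac12]$, so the parent is balanced. Hence $|S\setminus U|=0$.

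If $S=\Omega\cap Q$, then~\eqref{E:AllCubes} follows at once from~\eqref{E:OnU}. Otherwise, $|\Omega\cap U|\ge\theta|U|\ge\theta|Q\setminus\Omega|$. In this case we use
\[
    |\Omega\cap U|\int_{\Omega\cap Q}|v|^p\dd x
    \le2^{p-1}\int_{\Omega\cap Q}\int_{\Omega\cap U}\big(|v(x)-v(y)|^p+|v(y)|^p\big)\dd y\dd x.
\]
By~\eqref{E:OnU}, the right-hand side is at most $CC_0|Q|\ell(Q)^{s'p}[v]^p_{s',p,\Omega\cap Q}$. This proves the claim.

Apply~\eqref{E:AllCubes} to the cube with center $z$ and side $\ell$, and integrate over $\ren\times(0,\infty)$ against $\ell^{-n-sp-1}\dd z\dd\ell$. Given $x$ and $y$, consider the set of centers $z$ for which this cube contains both points. It has measure at most $\ell^n$, it has measure at least $(\ell/2)^n$ if $\ell\ge2|x-y|$, and it is empty if $\ell\le|x-y|/\sqrt n$. Since $s'<s$, Tonelli's theorem gives
\begin{align*}
    \int_\Omega\int_{\ren\setminus\Omega}\frac{|v(x)|^p}{|x-y|^{n+sp}}\dd y\dd x
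    &\le CC_0\int_\Omega\int_\Omega\frac{|v(x)-v(y)|^p}{|x-y|^{n+s'p}}
        \int_{|x-y|/\sqrt n}^\infty\ell^{(s'-s)p-1}\dd\ell\dd y\dd x\\
    &\le CC_0[v]^p_{s,p,\Omega}.
\end{align*}
Twice the left-hand side equals $[\ov{v}]^p_{s,p,\ren}-[v]^p_{s,p,\Omega}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Adhere}]
Put $v:=\xi\cdot u$, and let $P$ be a balanced cube. By~\eqref{E:Stream} and (H3), we have $\int_ATv\dd\nu_P=0$ for every Borel set $A\subseteq\Gamma\setminus\Sigma$. Theorem~\ref{T:Trace}(a) implies $\nu_P(\Sigma)=0$. Hence $Tv=0$ $\nu_P$-a.e. Put $s':=\frac12(s+1/p)$. Then $v\in W^{s',p}(\Omega\cap P)$, and~\eqref{E:Poincare}, with $s'$ in place of $s$, gives~\eqref{E:Balanced} with $C_0=C_0(n,s,p)$. Lemma~\ref{L:Hardy} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Sobolev}]
For part (a), fix $s\in(1/p,1)$ and a component $v$ of $u$. Since $W^{1,p}(\ren)\subseteq W^{s,p}(\ren)$, Theorem~\ref{T:Adhere} gives $\one_\Omega v\in W^{s,p}(\ren)$. On almost every line parallel to a coordinate axis, $v$ belongs to $W^{1,p}(\re)$ and $\one_\Omega v$ belongs to $W^{s,p}(\re)$; see~\cite[Section 2.5.13]{Tri}. On such a line they have continuous representatives $h$ and $h_0$, respectively, and $h_0(h_0-h)=0$ everywhere. On each component of $\{h\ne0\}$, it follows that either $h_0\equiv h$ or $h_0\equiv0$. Also, $h_0=0$ where $h=0$. Thus $h_0\in W^{1,p}(\re)$, with $|h_0'|\le|h'|$ a.e. This proves (a).

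For part (b), let $u\in W^{1,p}(\Omega;\ren)$ be impermeable. Applying (a) to an extension of $u$ gives $\ov{u}\in W^{1,p}(\ren;\ren)$. Outside a set of zero $p$-capacity, every point is a Lebesgue point of $\ov{u}$. At each Lebesgue point in $\ren\setminus\Omega$, the value is zero by the density assumption. Hence $u\in W^{1,p}_0(\Omega;\ren)$, by~\cite[Theorem 9.1.3]{AH}. The converse is immediate.

In part (c), we have $\one_{\Omega_j}u_j\to\one_\Omega u$ in $L^1_{\mathrm{loc}}$, and the divergences are bounded in $L^p(\ren)$. Therefore $u|_\Omega$ is impermeable, and (a) applies.
\end{proof}

\section{Slip on Planar Walls}\label{S:Plane}

In this section, $\Omega$ is a bounded quasidisk, and constants may depend on $\Omega$ and $p$. We write $\nabla^\perp:=(-\partial_2,\partial_1)$, and $\mathcal{M}$ is the Hardy--Littlewood maximal operator. We use the following known facts.
\begin{itemize}
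\item[(F1)] There is $c_0>0$ such that each disk centered on $\partial\Omega$, with radius $r\le\diam\Omega$, contains a disk of radius $c_0r$ in $\Omega$ and another in $\re^2\setminus\ov\Omega$; see~\cite{GH}. In particular, $\Gamma=\partial\Omega$.
\item[(F2)] The domain $\Omega$ is a $W^{k,p}$-extension domain for every $k$; see~\cite{Jon81}.
\item[(F3)] Each function in $L^p(\Omega)$ with mean zero is the divergence of a field in $W^{1,p}_0(\Omega;\re^2)$; see~\cite{ADM}.
\item[(F4)] A function $b\in W^{1,p}(\Omega)$ belongs to $W^{1,p}_0(\Omega)$ if and only if $b/d\in L^p(\Omega)$. One direction follows by cutting off near $\partial\Omega$. The other follows from the bound $|b|\le Cd\,\mathcal{M}(|\nabla\ov{b}|)$, which is a consequence of (F1) and Poincar\'e's inequality.
\end{itemize}

\begin{lemma}\label{L:Necessary}
If $u\in W^{1,p}(\Omega;\re^2)$ is impermeable, then $\kappa|u|\in L^p(\Omega)$.
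\end{lemma}
\begin{proof}
Since $|\Gamma|=0$, we have $\dv\ov{u}=\one_\Omega\dv u$, and this function has integral zero. By (F3), there is $b\in W^{1,p}_0(\Omega;\re^2)$ with $\dv b=\dv u$. As $\kappa\le10/d$, (F4) gives $\kappa|b|\in L^p(\Omega)$. Replacing $u$ by $u-b$, we may assume that $\dv\ov{u}=0$.

By (F2) and the Sobolev embedding, $\ov{u}\in L^t(\re^2)$ for some $t>2$. Thus $\ov{u}=\nabla^\perp\Psi_0$, with $\Psi_0$ continuous on $\re^2$. The exterior of $\Omega$ is connected, so we may take $\Psi_0=0$ there and hence on $\Gamma$. Let $\Psi\in W^{2,p}(\re^2)$ be an extension of $\Psi_0|_\Omega$. It is continuous and vanishes on $\Gamma$. Put $G:=\mathcal{M}(|\nabla^2\Psi|)\in L^p(\re^2)$.

Given $x\in\Omega$, let $B:=B(x,10d(x))$. Let $\lambda$ be the affine function for which $\Psi-\lambda$ and its gradient have mean zero on $B$. Poincar\'e's inequality and the planar embedding $W^{2,1}(B)\subseteq L^\infty(B)$ give, for a.e. $x$,
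\[
    \sup_B|\Psi-\lambda|\le Cd(x)^2G(x)
    \quad\text{and}\quad
    |\nabla\Psi(x)-\nabla\lambda|\le Cd(x)G(x).
\]
The first bound shows that $|\lambda|\le Cd(x)^2G(x)$ on $\Gamma\cap B$. If $\nabla\lambda\neq0$, we may use the line $\{\lambda=0\}$ in the definition of $\kappa$. In any case, $|\nabla\lambda|\kappa(x)\le CG(x)$. The second bound and $\kappa\le10/d$ now give $|u(x)|\kappa(x)\le CG(x)$.
\end{proof}

\begin{lemma}\label{L:Distance}
There is $\varrho\in C^\infty(\Omega)$ such that
\[
    \tfrac12d\le\varrho\le2d,\qquad
    \big||\nabla\varrho|-1\big|\le C\kappa d,\qquad
    |\nabla^2\varrho|\le C\kappa.
\]
\end{lemma}
\begin{proof}
We first show that, for each $x\in\Omega$, there is an affine function $\lambda_x$ with $|\nabla\lambda_x|=1$ and
\begin{equation}\label{E:Affine}
    |d-\lambda_x|\le C\kappa(x)d(x)^2\quad\text{on }B(x,d(x)/2).
\end{equation}
Rescale so that $d(x)=1$, and put $\beta:=\kappa(x)$. We may assume that $\beta<\min\{c_0,\frac14\}$, since otherwise the claim is trivial. There is a line $L$ such that $\Gamma\cap B(x,10)$ lies in the strip $S:=\{\dist(\cdot,L)\le\beta\}$. Neither component of $B(x,10)\setminus S$ meets $\Gamma$. Apply (F1), with $r=1$, at a point of $\Gamma$ nearest to $x$. Since $S$ contains no disk of radius $c_0$, one component lies in $\Omega$ and the other lies in the exterior. Consequently, each point of $L\cap B(x,5)$ is within distance $\beta$ of $\Gamma$. It follows that $|d-\dist(\cdot,L)|\le\beta$ on $B(x,\frac12)$. This disk does not meet $L$, so $\dist(\cdot,L)$ is affine on it. This proves~\eqref{E:Affine}.

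Take a Whitney partition of unity $\{\eta_i\}$ on $\Omega$, subordinate to disks $B(x_i,t_i)$ with bounded overlap, where $t_i:=d(x_i)/20$ and $|\nabla^j\eta_i|\le Ct_i^{-j}$ for $j=1,2$. Define
\[
    \varrho:=\sum_i\eta_i\,\big(d*t_i^{-2}\varphi(\cdot/t_i)\big).
\]
Near $x$, this formula averages values of $d$ in $B(x,d(x)/2)$, and it reproduces affine functions. Thus $\frac12d\le\varrho\le2d$, and~\eqref{E:Affine} gives $|\nabla^j(\varrho-\lambda_x)(x)|\le C\kappa(x)d(x)^{2-j}$, for $j=1,2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Plane}]
For part (a), suppose first that $u$ exists. Then $g\kappa\le\kappa|u|+10\big||u|-g\big|/d$, which belongs to $L^p(\Omega)$ by Lemma~\ref{L:Necessary} and (F4).

Conversely, suppose that $g\kappa\in L^p(\Omega)$, and put $u:=g\nabla^\perp\varrho$. By Lemma~\ref{L:Distance},
\[
    |u|\le Cg,\qquad|\nabla u|\le C(|\nabla g|+g\kappa),\qquad\big||u|-g\big|/d\le Cg\kappa.
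\]
Hence $u\in W^{1,p}(\Omega;\re^2)$, and $|u|-g\in W^{1,p}_0(\Omega)$ by (F4). Let $\zeta$ be a smooth function that vanishes on $[0,1]$ and equals one on $[2,\infty)$. For $\phi\in C_c^\infty(\re^2)$, the function $\phi\,\zeta(\varrho/\vep)$ has compact support in $\Omega$. Since $u\cdot\nabla\varrho=0$, we obtain
\[
    \int_\Omega\zeta(\varrho/\vep)\,(u\cdot\nabla\phi+\phi\dv u)\dd x=0.
\]
Letting $\vep\to0^+$ shows that $u$ is impermeable.

For part (b), assume (i), and suppose that the integral in (ii) is finite for some $B$ and $A$. Choose $v\in W^{1,p}_0(2B)$ with $0\le v\le1$, with $v=1$ a.e. on $A$, and with $\int|\nabla v|^p\dd x<\vep_0r^{2-p}$. Choose a nonnegative $\eta\in C_c^\infty(B)$ that equals one on $\frac12B$, and put $g:=\eta(1-v)|_\Omega$. Then $g\kappa\in L^p(\Omega)$, so part (a) and (i) imply $g\in W^{1,p}_0(\Omega)$. On $\frac12B$, we have $|\nabla\ov{g}|\le|\nabla v|$, and $\ov{g}$ vanishes on a disk of radius $c_0r/2$. Poincar\'e's inequality, applied to $\ov{g}$ and to $v$, gives
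\[
    |\Omega\cap\tfrac12B|\le\int_{\frac12B}(\ov{g}+v)^p\dd x\le Cr^p\int_{2B}|\nabla v|^p\dd x\le C\vep_0r^2.
\]
If $\vep_0$ is small enough, this contradicts (F1).

Now suppose that (i) fails for $u$, and let $g\in W^{1,p}(\re^2)$ be an extension of $|u|$. By (F4), $g|_\Omega\notin W^{1,p}_0(\Omega)$. The precise representative of $g$ is therefore nonzero on a subset of $\Gamma$ with positive $p$-capacity. By the standard fine properties of Sobolev functions~\cite{AH,EG}, there are $x\in\Gamma$ and $g_0\ne0$ such that
\[
    \fint_{B(x,r)}|g-g_0|^p\dd y+r^{p-2}\int_{B(x,r)}|\nabla g|^p\dd y\to0,\quad\text{as }r\to0^+.
\]
Put $B:=B(x,r)$ and $A:=B\cap\{|g-g_0|\ge|g_0|/2\}$. Multiplying $2|g-g_0|/|g_0|$ by a cutoff function shows that $\cp_p(A,2B)=o(r^{2-p})$. On $(\Omega\cap B)\setminus A$, we have $|u|\ge|g_0|/2$, so $\kappa^p$ is integrable there by Lemma~\ref{L:Necessary}. Thus (ii) fails for small $r$.
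\end{proof}

\section{Appendix}\label{S:Appendix}

It remains to verify Example~\ref{E:Walls}.

For part (a), suppose that $E\subseteq\ren$ carries a metric comparable to $|x-y|^{1/\alpha}$, with $0<\alpha<1$. We may assume that $E$ is closed. If a Lipschitz curve $\gamma$ meets $E$ in a set of positive length, then $\gamma^{-1}(E)$ has a density point at which $\gamma'$ exists and is nonzero. Near that point, for each integer $J$ and all small $h>0$, we find $x_0,\dots,x_J\in E$ with $|x_J-x_0|\ge h$ and $|x_i-x_{i-1}|\le2h/J$. The triangle inequality gives $h^{1/\alpha}\le CJ(2h/J)^{1/\alpha}$, which is false for large $J$.

Part (b) follows by applying the area formula to the projection of $\gamma$ onto $\re^2$.

For part (c), let $\mathbb{D}$ be the unit disk, and let $\vep>0$. Points in the plane have zero $2$-capacity. We can therefore choose, inductively, disks $B_i$ centered on $\partial\mathbb{D}$ and functions $v_i\in C_c^\infty(\re^2;[0,1])$ such that:
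\begin{itemize}
\item the closures of the $B_i$ are disjoint, and their radii are less than $2^{-i}$;
\item the set $\partial\mathbb{D}\cap\bigcup_iB_i$ is dense in $\partial\mathbb{D}$;
\item $v_i=1$ on $B_i$, and $\|v_i\|_{W^{1,2}}\le2^{-i}\vep$.
\end{itemize}
Replace each arc $\partial\mathbb{D}\cap B_i$ by a simple arc in $B_i$ that has the same endpoints and contains no rectifiable subarc. The result is a Jordan curve that contains no rectifiable arc. Its interior $\Omega$ agrees with $\mathbb{D}$ outside $\bigcup_i\ov{B_i}$. With $\eta\in C_c^\infty(\re^2)$ equal to one on $B(0,2)$, define
\[
    u(x):=\eta(x)\Big(1-\sum_iv_i(x)\Big)_+(-x_2,x_1).
\]
Then $u\in W^{1,2}(\re^2;\re^2)$, and $u$ vanishes on each $B_i$. Hence $\one_\Omega u=\one_{\mathbb{D}}u$ a.e. Since $u$ is tangent to $\partial\mathbb{D}$, the field $u|_\Omega$ is impermeable. For small $\vep$, the trace inequality on $\mathbb{D}$ shows that $u$ has a nonzero trace on $\partial\mathbb{D}$. Therefore $\one_\Omega u\notin W^{s,2}(\re^2)$, for every $s>\frac12$. This example also shows that the curves in Theorem~\ref{T:Stream} cannot be required to stay in the wall.

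\end{document}
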